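# One incident wave determines a penetrable inclusion of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a piecewise analytic medium with unknown, disjoint $C^{1,\alpha}$ interfaces is determined by its far field for one incident direction and an interval of frequencies. It is also determined by one heat experiment of arbitrarily short duration. In particular, one measurement determines a homogeneous penetrable inclusion with $C^{1,\alpha}$ boundary, of any shape and topology, together with its contrast. No convexity, smallness, symmetry or non-trapping condition is needed. The proof applies the shortest-path principle of the time-domain enclosure method to the set on which two competing media differ.

## 1. Introduction

The fixed angle inverse scattering problem asks whether one incident plane wave, used at all frequencies, determines a sound speed. It is a longstanding open problem [ORS]. Its basic geometric case is a penetrable obstacle. The parabolic counterpart asks whether one heating experiment on a body at rest determines an inclusion. We settle both questions for inclusions with $C^{1,\alpha}$ boundary, and more generally for the following class of media.

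### 1.1 Results

Let $\Omega\subset\mathbb R^d$ be a domain, $d\ge2$. Fix known functions $\gamma_0,\rho_0\in C^\infty(\Omega)$, bounded above and below by positive constants, and exponents
$$p,q\ge0,\qquad p+q>0 .$$
An unknown function $a$ defines the coefficients
$$\gamma=\gamma_0a^p,\qquad \rho=\rho_0a^q .$$
The case $(p,q)=(0,1)$ is an unknown refractive index, or sound speed. The case $(1,0)$ is an unknown conductivity.

**Definition.** The function $a$ is *admissible* if $a=1$ outside a compact subset of $\Omega$ and there is a compact embedded $C^{1,\alpha}$ hypersurface $\Sigma\subset\Omega$, $\alpha>0$, without boundary and possibly disconnected, such that:

* **(A1)** $a$ is positive and real analytic on $\Omega\setminus\Sigma$.
* **(A2)** Each point of $\Sigma$ has a neighbourhood carrying positive real analytic functions $a^+,a^-$, called the *branches*, such that $a=a^\pm$ on the two sides of $\Sigma$, and $a^+\ne a^-$ at every point of the neighbourhood off $\Sigma$.

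If $p=0$, it is enough that $\Sigma$ be $C^1$.

The last condition in (A2) holds whenever $a$ has a nonzero jump. Thus $a=1+(\kappa-1)1_D$ is admissible for every $\kappa>0$, $\kappa\neq1$, and every open $D\Subset\Omega$ of class $C^{1,\alpha}$. So is every finite system of disjoint or nested inclusions with disjoint $C^{1,\alpha}$ boundaries. The interfaces, their number and the values of $a$ are all unknown.

For scattering, take $\Omega=\mathbb R^d$ and $\gamma_0=\rho_0=1$ outside a compact set. Fix $\omega\in S^{d-1}$. Let $u_a^\infty(\hat x,k)$ be the far field pattern of the solution of
$$\nabla\cdot(\gamma\nabla u)+k^2\rho u=0,\qquad u-e^{ik\omega\cdot x}\ \text{outgoing}.$$

**Theorem 1.** Let $a_1,a_2$ be admissible. If $u^\infty_{a_1}=u^\infty_{a_2}$ on a nonempty open subset of $S^{d-1}\times(0,\infty)$, then $a_1=a_2$ a.e.

For boundary measurements, let $\Omega$ be bounded with smooth connected boundary, and let $\gamma_0,\rho_0\in C^\infty(\overline\Omega)$. Fix any nonzero $f\in L^2(\partial\Omega)$ with $f\ge0$, and any nonempty open set $\Gamma\subset\partial\Omega$. The set $\Gamma$ need not meet the support of $f$.

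**Theorem 2.** Let $a_1,a_2$ be admissible.

(i) Let $T>0$ and $0\ne h\in L^2(0,T)$. Let $U_a$ solve
$$\rho\,\partial_tU=\nabla\cdot(\gamma\nabla U),\qquad \gamma\partial_\nu U|_{\partial\Omega}=f(x)h(t),\qquad U|_{t=0}=0 .$$
If $U_{a_1}=U_{a_2}$ on $\Gamma\times(0,T)$, then $a_1=a_2$ a.e.

(ii) The same holds for $\rho\,\partial_t^2U=\nabla\cdot(\gamma\nabla U)$ with zero initial data, $0\neq h\in C_c^\infty(0,\infty)$ and $T=\infty$.

Both theorems follow from one elliptic statement. Write $\gamma_j,\rho_j,\Sigma_j$ for the objects belonging to $a_j$.

**Theorem 3.** Let $a_1,a_2$ be admissible in a domain $\Omega$, and let $\tau_n\to\infty$. Suppose that $u_{j,n}\in H^1_{\rm loc}(\Omega)$ are positive solutions of
$$\nabla\cdot(\gamma_j\nabla u_{j,n})=\tau_n^2\rho_ju_{j,n},\qquad j=1,2,\tag{1}$$
and that $u_{1,n}=u_{2,n}$ outside a compact subset of $\Omega$ independent of $n$. Then $a_1=a_2$ a.e.

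### 1.2 Previous results

*Fixed angle scattering.* For smooth potentials, Rakesh and Salo [RS] proved uniqueness from two opposite incident directions, and from one direction under a symmetry condition. The recent fixed angle theorem of Hu, Zhang, Zheng and Zou [HZZZ] for complex potentials also uses two directions. For sound speeds and one direction, Ma, Potenciano-Machado and Salo [MPS] treated speeds close to a constant. Oksanen, Rakesh and Salo [ORS] distinguished the constant speed from every other smooth speed.

*Obstacles.* For impenetrable obstacles, uniqueness from one direction and many frequencies goes back to Schiffer's eigenvalue argument; see Isakov [I] for general boundary conditions. That argument does not apply to penetrable obstacles. For these, the leading reflected wave gives information on convex or directly illuminated parts of the boundary [MT, R]. Corner scattering determines convex polygons and polyhedra, even at one frequency (Hu–Salo–Vesalainen [HSV], Elschner–Hu [EH]). Ben Aïcha, Hu, Vashisth and Zou [BHVZ] determined convex polygons from one time-domain measurement. Kian and Liu [KL] treated unions of balls and related classes, with an unknown source.

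*Heat conduction.* Inclusions of general shape are determined by infinitely many measurements (Elayyan–Isakov [EI]; see also [DV, IKN]). From one measurement, Ikehata and Kawashita [IK1] recovered the distance from the inclusion to $\partial\Omega$. Other single-measurement theorems use a specially built input that encodes infinitely many experiments, as in [KLLY]. Alberti, Sanna and Santacesaria [ASS] showed that one random flux identifies a finite-dimensional class of $W^{2,\infty}$ conductivities. In the stationary problem, Harrach [H] showed that one generic current identifies piecewise polynomial conductivities on polyhedral partitions.

*What is new.* Theorems 1 and 2 give global uniqueness for interfaces of arbitrary shape, including shadowed and nested ones, in an infinite-dimensional class. The input is any one plane wave, or any one separated flux with $f\ge0$. To our knowledge this is new already for one smooth homogeneous inclusion of known contrast in a constant background. We do not treat general $C^\infty$ coefficients, or interfaces with corners or junctions.

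### 1.3 The idea

Ikehata and Kawashita [IK2] take the Laplace transform of one heat measurement and let the real parameter $\tau$ tend to infinity. An integral identity then concentrates on the shortest paths that touch a cavity. A reflection term of definite sign prevents cancellation. For a strictly convex cavity, under nondegeneracy conditions, this yields the length of a shortest broken path.

We apply this principle to the set $K$ on which two media with equal data differ. The signal must reach $K$ for a first time, and there it must produce a reflection, which equality of the data forbids. The path to $K$ may cross many common interfaces, and $K$ may have cusps and infinitely many components. We therefore replace the layer potentials of [IK2] by estimates that use only positivity.

Several ingredients are classical: the logarithmic limit of Varadhan [V], the weighted identity of Agmon [A], and the use by Kohn and Vogelius [KV] of the local sign of an analytic difference. Identity (7) below is a localized form of the energy identities used for inclusions [IK1] and interior transmission problems [BCH].

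## 2. Arrival times

Sections 2–6 prove Theorem 3. We usually omit the index $n$, and write
$$|v|_\tau^2=|\nabla v|^2+\tau^2v^2 .$$
We use three standard facts about solutions of (1).

* **Harnack's inequality** [GT, Theorems 8.20 and 8.22, after rescaling]. Solutions are continuous. A nonnegative solution in $B(x,4R/\tau)$ satisfies $\sup u\le C_R\inf u$ on $B(x,R/\tau)$, with $C_R$ independent of $x$ and $\tau$.
* **Unique continuation** [Ar]. On a connected open set where the coefficients are smooth, a solution that vanishes on a nonempty open subset vanishes identically.
* **Lipschitz regularity** [LV]. If the leading coefficient is Hölder continuous up to each side of a $C^{1,\alpha}$ interface and the right side is bounded, solutions are locally Lipschitz. We need this only for fixed $\tau$. For $p=0$ it follows from interior $W^{2,r}$ estimates, with no condition on the interface.

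Let $\eta$ be Lipschitz with compact support. Testing (1) with $\eta^2u$ gives
$$\int\gamma|\nabla(\eta u)|^2+\tau^2\rho\eta^2u^2=\int\gamma|\nabla\eta|^2u^2,
\qquad\text{hence}\qquad \int\eta^2|u|_\tau^2\le C\int|\nabla\eta|^2u^2 .\tag{2}$$
For a positive solution, $x$ in a compact subset of $\Omega$, and large $\tau$, we have
$$c\,\tau^{2-d}u(x)^2\le\int_{B(x,1/\tau)}\big(p|\nabla u|^2+q\tau^2u^2\big),\qquad
\int_{B(x,1/\tau)}|u|_\tau^2\le C\tau^{2-d}u(x)^2 .\tag{3}$$
The upper bound follows from (2) and Harnack's inequality. The lower bound follows from Harnack's inequality if $q>0$. If $q=0$, test (1) with a standard bump function on $B(x,1/\tau)$. This gives $c\tau^{2-d}u(x)\le C\tau^{1-d/2}\|\nabla u\|_{L^2(B(x,1/\tau))}$, as required.

Multiply $u_{1,n}$ and $u_{2,n}$ by a common constant so that both equal $1$ at a fixed point where they agree for all $n$. Put
$$\varphi_{j,n}=-\tau_n^{-1}\log u_{j,n}.$$
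Harnack's inequality gives $|\varphi_{j,n}(x)-\varphi_{j,n}(y)|\le C(|x-y|+1/\tau_n)$ on each closed ball in $\Omega$, for large $n$. By the Arzelà–Ascoli argument we may pass to a subsequence such that
$$\varphi_{j,n}\to\varphi_j\quad\text{locally uniformly},\qquad j=1,2 .$$
The limits are locally Lipschitz. One may think of $\varphi_j$ as the arrival time in medium $j$.

Let $A\subset\Omega$ be compact and let $\psi$ be Lipschitz. Covering $A$ by $O(\tau^d)$ balls of radius $1/\tau$ and using (3), we get
$$\int_Ae^{-2\tau\psi}|u_j|_\tau^2\le\exp\Big(-2\tau\min_A(\varphi_j+\psi)+o(\tau)\Big).\tag{4}$$

Let $s_j=(\rho_j/\gamma_j)^{1/2}$ be the slowness. Fix $\sigma>0$ with $s_1,s_2\ge2\sigma$ a.e.

**Lemma 4.**

(a) $|\nabla\varphi_j|\le s_j$ a.e. In particular, along a $C^1$ curve in $\Omega\setminus\Sigma_j$, the function $\varphi_j$ changes by at most $\int s_j\,|dx|$.

(b) Let $V\Subset\Omega$ be open, and let $\psi$ be Lipschitz with $|\nabla\psi|\le s_j$ a.e. in $V$. Then $\min_{\overline V}(\varphi_j+\psi)=\min_{\partial V}(\varphi_j+\psi)$.

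(c) If $0\le\varepsilon<\sigma$, there is no $x\in\Omega$ such that $\varphi_j\ge\varphi_j(x)-\varepsilon|\cdot-x|$ on a neighbourhood of $x$.

*Proof.* We omit $j$.

(a) Test (1) with $\eta^2/u$, where $\eta\in C_c^\infty(\Omega)$:
$$\int\gamma\eta^2|\nabla\varphi_n|^2=\int\rho\eta^2-\frac2\tau\int\gamma\eta\nabla\eta\cdot\nabla\varphi_n .$$
By Cauchy–Schwarz, the left side is at most $\int\rho\eta^2+o(1)$. Weak lower semicontinuity gives $\int\gamma\eta^2|\nabla\varphi|^2\le\int\rho\eta^2$ for every $\eta$. The statement about curves follows by mollification, since $s$ is continuous off the interface.

(b) It suffices to treat $\vartheta\psi$ with $0<\vartheta<1$ and then let $\vartheta\to1$. So assume $|\nabla\psi|\le\vartheta s$ in $V$. Suppose that all minimizers of $\varphi+\psi$ on $\overline V$ lie in $V$. Choose $\chi\in C_c^\infty(V)$ equal to $1$ near them. Identity (2) with $\eta=\chi e^{-\tau\psi}$ gives
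$$(1-\vartheta^2)\tau^2\int\rho\chi^2e^{-2\tau(\varphi_n+\psi)}\le C\tau\int_{\operatorname{supp}\nabla\chi}e^{-2\tau(\varphi_n+\psi)} .$$
As $\tau\to\infty$, the right side is exponentially smaller than the left. This is a contradiction.

(c) Apply (b) on a small ball about $x$, with $\psi=\sigma|\cdot-x|$. ∎

## 3. The set where the media differ

Put $w=u_1-u_2$ and $\Sigma=\Sigma_1\cup\Sigma_2$. Let $G$ be the largest open subset of $\Omega$ on which $a_1=a_2$ a.e. and $w=0$ for every $n$. Then
$$K=\Omega\setminus G$$
is compact. **We assume $K\neq\emptyset$ and derive a contradiction.**

We record three facts.

* **(G1)** A connected open subset of $\Omega\setminus\Sigma$ lies either in $G$ or in $K$. Indeed, if it meets $G$, then $a_1=a_2$ on it by analyticity, and $w=0$ on it by unique continuation. In particular, $\partial K\subset\Sigma$.
* **(G2)** If $O$ is open and $O\setminus\Sigma\subset G$, then $O\subset G$. This holds because $\Sigma$ is a null set and $w$ is continuous.
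* **(G3)** $\Sigma_1\cap G=\Sigma_2\cap G$. Indeed, by (A2), $\Sigma_j$ is exactly the set of points near which $a_j$ does not agree a.e. with an analytic function.

Define the first arrival time at $K$, and the set where it is attained:
$$m=\min_K\min(\varphi_1,\varphi_2),\qquad M=\{x\in K:\min(\varphi_1,\varphi_2)(x)=m\}.$$
The set $M$ is compact and nonempty. By Lemma 4(c), $M\subset\partial K$. Since $\varphi_1=\varphi_2$ on $G$, and hence on $\partial K$, both equal $m$ on $M$.

Set
$$F=\gamma_1\nabla u_1-\gamma_2\nabla u_2,\qquad H=\tau^2(\rho_1u_1-\rho_2u_2).$$
Call a measurable set $E\subset K$ *detached* in an open set $O\subset\Omega$ if, for every $n$,
$$1_Ew\in H^1_{\rm loc}(O),\qquad\nabla(1_Ew)=1_E\nabla w,\tag{5}$$
$$\int_E(F\cdot\nabla v+Hv)=0\quad\text{for all compactly supported }v\in H^1(O).\tag{6}$$
These conditions are local in $O$. The set $K$ is detached in $\Omega$, because $w$, $F$ and $H$ vanish a.e. on $G$.

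**Lemma 5.** If $E$ is detached in $O$ and $\zeta$ is Lipschitz with compact support in $O$, then
$$\int_E\zeta\Big[(\gamma_1-\gamma_2)|\nabla u_1|^2+\tau^2(\rho_1-\rho_2)u_1^2+\gamma_2|\nabla w|^2+\tau^2\rho_2w^2\Big]
=\int_E(\gamma_2w\nabla u_2-u_1F)\cdot\nabla\zeta .\tag{7}$$

*Proof.* Take $v=\zeta u_1$ in (6), and test the equation for $u_2$ with $\zeta1_Ew$. We obtain
$$\int_E\zeta(F\cdot\nabla u_1+Hu_1)=-\int_Eu_1F\cdot\nabla\zeta,$$
$$\int_E\zeta(\gamma_2\nabla u_2\cdot\nabla w+\tau^2\rho_2u_2w)=-\int_E\gamma_2w\nabla u_2\cdot\nabla\zeta .$$
Subtract, using $F=(\gamma_1-\gamma_2)\nabla u_1+\gamma_2\nabla w$ and $H=\tau^2((\rho_1-\rho_2)u_1+\rho_2w)$. ∎

The $a_j$ are bounded above and below. Hence $|\gamma_1-\gamma_2|+|\rho_1-\rho_2|\le C|a_1-a_2|$. Where $a_1\ge a_2$, the bracket in (7) is at least
$$c\,(a_1-a_2)\big(p|\nabla u_1|^2+q\tau^2u_1^2\big)+c\,|w|_\tau^2 .\tag{8}$$

## 4. Nearly normal incidence forces a reflection

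Let $\delta(x)=\operatorname{dist}(x,G)$.

**Lemma 6.** For each integer $N\ge0$ there is $\varepsilon\in(0,\sigma)$ such that no point $z\in\partial K$ has all three of the following properties.

* **(R1)** Near $z$, the set $K$ is the closed region on one side of a $C^1$ hypersurface.
* **(R2)** For some $\kappa>0$, some integer $0\le\mu\le N$ and one choice of sign, $\kappa\delta^\mu\le\pm(a_1-a_2)\le2\kappa\delta^\mu$ a.e. in $K$ near $z$.
* **(R3)** For $j=1,2$, $\varphi_j\ge\varphi_j(z)-\varepsilon|\cdot-z|$ on $K$ near $z$.

It is important that $\varepsilon$ does not depend on $z$, on $\kappa$, or on the size of the neighbourhood.

*Proof.* Let $0<\varepsilon<\min(1,\sigma)$ and suppose that $z$ has these properties. Below, $c$ and $C$ depend only on $N,d,p,q$ and the bounds for the coefficients.

By symmetry, assume the sign in (R2) is $+$. Multiplying both solutions by $e^{\tau\varphi_1(z)}$, assume $\varphi_1(z)=\varphi_2(z)=0$. Choose coordinates and a closed ball $\overline B(z,R)\subset\Omega$ on which (R2) and (R3) hold and $K=\{x_d\le g(x')\}$, with $|\nabla g|\le1/2$. Take $\chi\in C_c^\infty(B(z,R))$ with $0\le\chi\le1$ and $\chi=1$ on $B(z,R/2)$. Put
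$$\eta=\chi e^{-2\varepsilon\tau|x-z|},\qquad\lambda=\kappa\tau^{-\mu},\qquad
Y_l=\int_K\eta^2(\tau\delta)^{2l}|u_1|_\tau^2,\qquad W=\int_K\eta^2|w|_\tau^2 .$$

Write $\mathcal E$ for any quantity that is $O(e^{-\beta\tau})$ for some $\beta>0$. Here $\beta$ and the implied constant may depend on everything except $\tau$. By (4) and (R3),
$$\int_{K\cap\{R/4\le|x-z|\le R\}}e^{-4\varepsilon\tau|x-z|}\big(|u_1|_\tau^2+|u_2|_\tau^2\big)=\mathcal E .\tag{9}$$
In Steps 1, 2 and 4, all integrands vanish outside $K$. So every term containing $\nabla\chi$ is $\mathcal E$. Apart from such terms, $|\nabla\eta|\le2\varepsilon\tau\eta$.

*Step 1: concentration near $\partial K$.* For $1\le l\le N$, apply (2) to $u_1$ with the weight $\eta(\tau\delta)^l$, which vanishes on $G$. This gives
$$Y_l\le C\varepsilon^2Y_l+CY_{l-1}+\mathcal E .$$
For small $\varepsilon$, induction yields
$$Y_\mu\le CY_0+\mathcal E .\tag{10}$$

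*Step 2: the size of $w$.* For compactly supported $v\in H^1$,
$$\int\gamma_2\nabla w\cdot\nabla v+\tau^2\rho_2wv=-\int(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla v-\tau^2\int(\rho_1-\rho_2)u_1v .$$
Take $v=\eta^2w$. Since $|a_1-a_2|\le2\lambda(\tau\delta)^\mu$ on $K\cap B(z,R)$, we get
$$cW\le C\varepsilon W+C\lambda(Y_\mu W)^{1/2}+\mathcal E .$$
For small $\varepsilon$, this and (10) give
$$W\le C\lambda^2Y_0+\mathcal E .\tag{11}$$

*Step 3: a lower bound.* Let $\{x_i\}$ be a maximal $1/\tau$-separated subset of $K\cap\overline B(z,R/4)$. The balls $B_i=B(x_i,1/\tau)$ cover this set. The shifted balls $B_i'=B_i-3e_d/\tau$ have bounded overlap. For large $\tau$ they lie in $K\cap B(z,R/2)$, and $\tau\delta\ge1$ on them.

On $B_i\cup B_i'$, the weight $\eta$ is comparable to $\eta(x_i)$. By Harnack's inequality, $u_1$ is comparable there to $u_1(x_i)$. So (3) gives
$$\int_{B_i}\eta^2|u_1|_\tau^2\le C\int_{B_i'}\eta^2(\tau\delta)^\mu\big(p|\nabla u_1|^2+q\tau^2u_1^2\big).$$
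Summing over $i$ and using (9), we obtain
$$Y_0\le C\int_K\eta^2(\tau\delta)^\mu\big(p|\nabla u_1|^2+q\tau^2u_1^2\big)+\mathcal E .\tag{12}$$

*Step 4: conclusion.* Apply (7) with $E=K$ and $\zeta=\eta^2$. By (8), (R2) and (12), the left side is at least $c(\lambda Y_0+W)-\mathcal E$. Since $u_2=u_1-w$, the right side is at most
$$C\varepsilon\int_K\eta^2\Big(|w|_\tau|u_1|_\tau+|w|_\tau^2+\lambda(\tau\delta)^\mu|u_1|_\tau^2\Big)+\mathcal E
\le C\varepsilon\big(\lambda Y_0+\lambda^{-1}W+W+\lambda Y_\mu\big)+\mathcal E .$$
By (10) and (11), this is at most $C\varepsilon(\lambda Y_0+W)+\mathcal E$. Here we used that $\lambda^{-1}$ grows only polynomially in $\tau$.

If $\varepsilon$ is small in terms of $c$ and $C$, it follows that $Y_0=\mathcal E$. On the other hand, (3) on the ball $B(z-3e_d/\tau,1/\tau)$ gives $Y_0\ge e^{-o(\tau)}$, because $\varphi_1(z)=0$. This is a contradiction. ∎

## 5. Geometry at the first arrival

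Lemma 6 need not apply at a point of $M$, because $\Sigma_1$ and $\Sigma_2$ may cross infinitely often near that point. We show that it applies at a nearby point, except in one configuration.

### 5.1 The incoming ray

Let $x_0\in M$, and suppose that $\Sigma\cap B_0\subset K$ for some ball $B_0=B(x_0,r_0)\Subset\Omega$. Fix $j$.

After shrinking $B_0$, the slowness $s_j$ is given in $B_0$ by one smooth branch, or by two smooth branches on the two sides of $\Sigma_j$. Extend each branch from $B_0$ to a smooth function $s\ge\sigma$ on $\mathbb R^d$ that is constant near infinity. Let $\ell_s$ be the distance of the Riemannian metric $s^2|dx|^2$, and put
$$\mathcal B_s(y)=\{\xi:\ell_s(y,\xi)<\ell_s(y,x_0)\}.$$
Fix $r\in(0,r_0)$ so small that, for each branch and each $y$ with $|y-x_0|=r$, the closure of $\mathcal B_s(y)$ lies in $B_0$ and its radius is less than the injectivity radius. Then $\partial\mathcal B_s(y)$ is smooth and $\ell_s$ is smooth near $(y,x_0)$. Minimizing geodesics with endpoints near $y$ and $x_0$ are unique and depend smoothly on the endpoints.

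**Lemma 7.** In this situation the following hold.

(i) Let $0\le\varepsilon<\sigma$ and $x\in K\cap B(x_0,r)$. Suppose that $\varphi_j\ge\varphi_j(x)-\varepsilon|\cdot-x|$ on $K\cap\overline B(x_0,r)$. Then $x\in\partial K$, and there is $y\in G$ with $|y-x_0|=r$ and
$$\varphi_j(y)+\ell_s(y,x)\le\varphi_j(x),$$
where $s$ is the branch for the side containing $y$.

(ii) Suppose that $y\in G$, $|y-x_0|=r$ and $\varphi_j(y)+\ell_s(y,x_0)\le m$, where $s$ is the branch for the side containing $y$. Then $\mathcal B_s(y)\subset G$.

*Proof.* (i) The open set
$$V=\{\xi\in B(x_0,r):\varphi_j(\xi)<\varphi_j(x)-\varepsilon|\xi-x|\}$$
lies in $G$, and therefore misses $\Sigma$. By Lemma 4(c), there are points $x_l\in V$ with $x_l\to x$. In particular, $x\in\partial K$.

We may assume that all $x_l$ lie on one side of $\Sigma_j$. Let $V'$ be the part of $V$ on that side, and let $s$ be the corresponding branch. (If there is only one branch, take $V'=V$.) Then $\partial V'\subset\partial V$. Lemma 4(b) on $V'$, with $\psi=\ell_s(x_l,\cdot)$, gives $y_l\in\partial V'$ with
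$$\varphi_j(y_l)+\ell_s(x_l,y_l)\le\varphi_j(x_l)<\varphi_j(x)-\varepsilon|x_l-x| .$$
Since $\ell_s(x_l,y_l)\ge\varepsilon|x_l-y_l|$, we get $\varphi_j(y_l)<\varphi_j(x)-\varepsilon|y_l-x|$. But $y_l\notin V$, so $|y_l-x_0|=r$.

A limit point $y$ of the $y_l$ satisfies the required inequality. Since $\ell_s(y,x)>\varepsilon|y-x|$, the hypothesis shows that $y\notin K$. Hence $y\notin\Sigma$, and $y$ lies on the same side as $V'$.

(ii) Suppose not, and let $\xi\in\mathcal B_s(y)$ be an $\ell_s$-nearest point of $K$ to $y$. Except for its endpoint, the minimizing geodesic from $y$ to $\xi$ lies in $G\cap B_0$. It therefore misses $\Sigma$, and $s_j=s$ along it. Lemma 4(a) gives $\varphi_j(\xi)\le\varphi_j(y)+\ell_s(y,\xi)<m$. This contradicts the definition of $m$. ∎

### 5.2 Every first arrival point is thin

Let $x_0\in\Sigma$, and suppose that those $\Sigma_j$ which contain $x_0$ have the same tangent plane there. Take orthonormal coordinates with $x_0=0$ in which this plane is $\{x_d=0\}$. We call a cylinder
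$$Z=\{|x'|<r_1,\ |x_d|<r_1\}\Subset\Omega$$
*adapted* if, for each $j$, one of the following holds:

* $\Sigma_j$ misses $Z$. In this case we put $a_j^\pm=a_j$.
* $\Sigma_j\cap Z$ is a graph $x_d=g_j(x')$ with $g_j(0)=0$ and $|\nabla g_j|\le1/2$, and (A2) holds on $Z$. We let $a_j^+$ be the upper branch.

All sufficiently small cylinders are adapted. Let $Z^+$ be the part of $Z$ strictly above all the graphs, and $Z^-$ the part strictly below all of them. These sets are connected and miss $\Sigma$, so (G1) applies to them.

Call $x_0$ **thin** if $x_0\in\Sigma_1\cap\Sigma_2$, the two tangent planes agree, and $Z^+\cup Z^-\subset G$ for some adapted cylinder. Near a thin point, $K$ is squeezed between the two interfaces.

**Proposition 8.** Every point of $M$ is thin.

*Proof.* Suppose that $x_0\in M$ is not thin.

*Step 1: $\Sigma\subset K$ near $x_0$.* Otherwise, points of $\Sigma\cap G$ accumulate at $x_0$. By (G3), $\Sigma_1=\Sigma_2$ near each of them. So both interfaces contain $x_0$, and their tangent planes at $x_0$ agree by continuity. In an adapted cylinder, $G$ then meets both $Z^+$ and $Z^-$. By (G1), $x_0$ is thin, contrary to assumption.

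*Step 2: near $x_0$, $K$ is the region below a graph.* By Step 1, Lemma 7 applies. With $x=x_0$ and $\varepsilon=0$, it gives a smooth geodesic ball in $G\setminus\Sigma$ with $x_0$ on its boundary. Each interface through $x_0$ misses this ball, and so is tangent to it at $x_0$.

Take an adapted cylinder $Z$ in which $e_d$ is the inner normal of the ball at $x_0$. Then $Z^+$ meets $G$, so $Z^+\subset G$. By analyticity, $a_1^+=a_2^+$ on $Z$.

If only one interface meets $Z$, then (A2) gives $a_1\ne a_2$ at every point of $Z^-$. If both meet $Z$, then (A2) gives $a_1\neq a_2$ at every point strictly between the graphs. In that case also $Z^-\subset K$, by (G1), because $x_0$ is not thin. Since $K$ is closed, in both cases
$$K\cap Z=\{x_d\le g(x')\},\qquad g=\max_jg_j .\tag{13}$$
The Lipschitz constant of $g$ is at most $1/2$. On $\{|x'|<t\}$, it tends to $0$ as $t\to0$.

*Step 3: for each $\varepsilon\in(0,\sigma)$, (R3) holds at all $z\in\partial K$ sufficiently close to $x_0$.* Fix $j$. Choose $B_0$ and $r$ as in §5.1, now with $B_0\subset Z$. On $G\cap B_0=Z^+\cap B_0$, only the upper branch $s$ of the slowness occurs.

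Suppose that the claim fails for this $j$ along a sequence $z_l\in\partial K$ with $z_l\to x_0$. Let $x_l$ minimize $\varphi_j+\varepsilon|\cdot-z_l|$ on $K\cap\overline B(x_0,r)$. Then
$$\varphi_j(x_l)+\varepsilon|x_l-z_l|<\varphi_j(z_l).\tag{14}$$
Since $\varphi_j(x_l)\ge m$ and $\varphi_j(z_l)\to m$, we have $x_l\to x_0$. By minimality and the triangle inequality, $x_l$ satisfies the hypothesis of Lemma 7(i). So $x_l\in\partial K$, and there are points $y_l$ with $|y_l-x_0|=r$ and
$$\varphi_j(y_l)+\ell_s(y_l,x_l)\le\varphi_j(x_l).\tag{15}$$

Pass to a subsequence with $y_l\to y$. Then $\varphi_j(y)+\ell_s(y,x_0)\le m$. In particular $\varphi_j(y)<m$, so $y\in G$. By Lemma 7(ii), $\mathcal B_s(y)\subset Z^+$. The inner normal of this ball at $x_0$ is therefore $e_d$. By the Gauss lemma, the geodesic $c:[0,1]\to\mathbb R^d$ from $y$ to $x_0$ arrives in the direction $-e_d$, and
$$\nabla_x\ell_s(y,x)\big|_{x=x_0}=-s(x_0)e_d .\tag{16}$$
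Moreover, $c([0,1))\subset\mathcal B_s(y)\subset Z^+\cap B_0$.

The geodesics $c_l$ from $y_l$ to $z_l$ converge to $c$ in $C^1$. Hence there is $t_0<1$ such that, for large $l$, the function $x_d-g(x')$ decreases strictly along $c_l|_{[t_0,1]}$. It ends at the value $0$. Also, $c_l([0,t_0])\subset Z^+\cap B_0$ by uniform convergence. Thus $c_l([0,1))\subset Z^+\cap B_0$ for large $l$.

Lemma 4(a) now gives $\varphi_j(z_l)\le\varphi_j(y_l)+\ell_s(y_l,z_l)$. Combining this with (15) and (16),
$$\varphi_j(z_l)-\varphi_j(x_l)\le\ell_s(y_l,z_l)-\ell_s(y_l,x_l)
=-s(x_0)\,e_d\cdot(z_l-x_l)+o(|z_l-x_l|).$$
Both $z_l$ and $x_l$ lie on the graph of $g$ and tend to $x_0$. So the right side is $o(|z_l-x_l|)$. This contradicts (14).

*Step 4: a point satisfying (R1)–(R3).* Consider those of the four analytic functions $a_1^\pm-a_2^\pm$, with independent signs, that do not vanish identically on $Z$. Let $N$ bound their orders of vanishing at $x_0$. The order of vanishing is upper semicontinuous, so $N$ also bounds their orders near $x_0$. Take $\varepsilon$ from Lemma 6 for this $N$. We work in a neighbourhood of $x_0$ in which this bound and Step 3 hold.

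This neighbourhood contains a point $z\in\partial K$ near which $\Sigma=\partial K$ is a single $C^1$ graph. If there is only one graph, or if $g_1=g_2$ near $0$, take $z=x_0$. Otherwise take $z=(z',g(z'))$ with $z'$ small and $g_1(z')\neq g_2(z')$. Thus (R1) holds at $z$ and at all nearby points of $\partial K$.

In the interior of $K$ near $z$, we have $a_1-a_2=b$, where $b$ is one of the four differences. We claim that $b\not\equiv0$. Otherwise, $w$ would solve (1) with $j=1$ near $z$. As $w$ vanishes above the graph, it would also solve the equation whose coefficients are the smooth continuations of those below the graph. Unique continuation would give $w=0$ on a ball about $z$ independent of $n$. Then $z\in G$, which is false.

Move $z$ to a point of this piece of $\partial K$ at which the order of vanishing $\mu$ of $b$ is least. Then $\mu\le N$. By upper semicontinuity, the order equals $\mu$ on $\partial K$ near $z$.

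If $\mu=0$, (R2) follows by continuity. If $\mu\ge1$, all derivatives of $b$ of order $\mu-1$ vanish on $\partial K$ near $z$. So the nonzero symmetric form $D^\mu b(z)$ vanishes whenever one argument is tangent to $\partial K$. It follows that $D^\mu b(z)[\nu,\dots,\nu]\ne0$, where $\nu$ is the unit normal pointing into $K$. For $x\in K$ near $z$, let $\xi$ be a nearest point of $\partial K$. Then $x=\xi+\delta(x)\nu(\xi)$, and Taylor's formula gives
$$b(x)=\frac{\delta(x)^\mu}{\mu!}D^\mu b(\xi)[\nu(\xi),\dots,\nu(\xi)]+O\big(\delta(x)^{\mu+1}\big).$$
Since $\nu$ is continuous, (R2) follows.

So $z$ satisfies (R1)–(R3), contrary to Lemma 6. ∎

## 6. End of the proof of Theorem 3

Near a thin point, $a_1-a_2$ may take both signs. We show that the two signs decouple.

Let $Z$ be an adapted cylinder at a point of $M$, with $Z^\pm\subset G$. By analyticity, the two media have the same branches $a^+$ and $a^-$ on $Z$. Put
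$$P_1=\{x\in Z:g_2(x')<x_d<g_1(x')\},\qquad P_2=\{x\in Z:g_1(x')<x_d<g_2(x')\}.$$
By (G2), $K\cap Z\subset\overline{P_1\cup P_2}$.

On $P_1$ we have $a_1-a_2=a^--a^+$. By (A2), the latter function has no zero on the connected set $\{x\in Z:x_d<g_1(x')\}$, which contains $P_1$. Thus $a_1-a_2$ has one strict sign on $P_1$. The same holds on $P_2$.

**Claim.** $P_1$ and $P_2$ are detached in $Z$.

By symmetry it suffices to treat $P_1$. Fix $n$. The function $w$ is locally Lipschitz. It vanishes on $\partial P_1\cap Z$, since this set lies in $\overline{Z^+\cup Z^-}$. This gives (5).

For (6), it suffices by density to take $v\in C_c^\infty(Z)$. For $t>0$, let
$$\chi_t(x')=\min\{1,(g_1-g_2)_+(x')/t\}.$$
Test $\nabla\cdot F=H$ with $v\chi_t$. The functions $F$ and $H$ vanish a.e. in $Z\setminus(P_1\cup P_2)$, and $\chi_t=0$ on $P_2$. Hence
$$\int_{P_1}\chi_t(F\cdot\nabla v+Hv)=-\int_{P_1}vF\cdot\nabla\chi_t .$$
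We have $|\nabla\chi_t|\le1/t$, and $\nabla\chi_t=0$ a.e. outside $A_t=\{x':0<g_1-g_2<t\}$. Over $A_t$, the set $P_1$ has thickness less than $t$. So the right side is bounded in absolute value by $\|vF\|_\infty|A_t|$, which tends to $0$ as $t\to0$. Dominated convergence on the left gives (6). The claim is proved.

By Proposition 8, such cylinders cover $M$. Let $O$ be their union, and define the open sets
$$E^\pm=\{x\in\Omega\setminus\Sigma:\ \pm(a_1-a_2)(x)>0\}\subset K .$$
In each cylinder, each of $E^+$ and $E^-$ coincides with one of $\emptyset$, $P_1$, $P_2$, $P_1\cup P_2$. So both sets are detached in $O$. Also $M\subset\overline{E^+}\cup\overline{E^-}$. After exchanging the media if necessary, we may assume that $M$ meets $\overline{E^+}$.

Choose $0\le\zeta\in C_c^\infty(O)$ with $\zeta=1$ near $M$. By compactness, there is $\beta>0$ such that $\varphi_1,\varphi_2\ge m+2\beta$ on $K\cap\operatorname{supp}\nabla\zeta$. Apply (7) with $E=E^+$. By (4), its right side is at most
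$$\exp\big(-2\tau(m+2\beta)+o(\tau)\big).$$

Now choose $x\in E^+$ so close to $M$ that $\zeta=1$ near $x$ and $\varphi_1(x)<m+\beta$. By (8), the integrand on the left of (7) is nonnegative. Near $x$, the difference $a_1-a_2$ is bounded below by a positive constant. So (8) and (3) show that the left side is at least
$$\exp\big(-2\tau(m+\beta)\big)$$
for large $\tau$. The two bounds are incompatible.

Hence $K=\emptyset$, and $a_1=a_2$ a.e. ∎

## 7. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Choose $R$ so that $a_j-1$, $\gamma_0-1$ and $\rho_0-1$ are supported in $B_R=B(0,R)$. The operator $L_j=-\rho_j^{-1}\nabla\cdot\gamma_j\nabla$ is self-adjoint and nonnegative on $L^2(\rho_j\,dx)$. It equals $-\Delta$ outside $B_R$, and its form domain $H^1$ embeds compactly in $L^2(B_R)$.

We use the standard continuation theorem for such "black box" operators [SZ; DZ, Chapter 4]. The resolvent
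$$\mathcal R_j(k)=(L_j-k^2)^{-1}:L^2_{\rm comp}\to H^1_{\rm loc}$$
is holomorphic for $\operatorname{Im}k>0$ and continues meromorphically across $(0,\infty)$. At positive $k$ that are not poles, it gives the outgoing solution.

Take $\chi\in C_c^\infty(\mathbb R^d)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_R}$. The total field is
$$u_j(\cdot,k)=(1-\chi)e^{ik\omega\cdot x}-\mathcal R_j(k)[\Delta,\chi]e^{ik\omega\cdot x}.\tag{17}$$
Far field patterns are analytic in $\hat x$. So the hypothesis and Rellich's lemma give $u_1=u_2$ outside $\overline{B_R}$, for $k$ in an interval. By (17) and analytic continuation, the same holds at $k=i\tau$ for every $\tau>0$.

At $k=i\tau$, the function $u_j$ is real and solves (1). The first term of (17) is nonnegative and the second is in $L^2(\mathbb R^d)$. Hence the negative part $(u_j)_-$ is in $L^2$. Testing with $\eta^2(u_j)_-$ gives (2) for $(u_j)_-$. Take $\eta=\chi(\cdot/t)$ and let $t\to\infty$. This yields $(u_j)_-=0$.

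The first term of (17) is not in $L^2$, so $u_j\not\equiv0$. By Harnack's inequality, $u_j>0$. Theorem 3 now applies in $B_{R+1}$. ∎

### Proof of Theorem 2

For one medium, let $(\lambda_i,\Phi_i)$ be the Neumann eigenpairs of $-\rho^{-1}\nabla\cdot\gamma\nabla$, orthonormal in $L^2(\rho\,dx)$. Put $f_i=\int_{\partial\Omega}f\Phi_i$. By the trace theorem, $\sum f_i^2/(1+\lambda_i)<\infty$. For $\tau>0$, the function
$$u^\tau=\sum_i\frac{f_i}{\lambda_i+\tau^2}\Phi_i\in H^1(\Omega)$$
solves (1) with $\gamma\partial_\nu u^\tau=f$. Testing with its negative part shows that $u^\tau\ge0$. Since $f\neq0$, Harnack's inequality gives $u^\tau>0$ in $\Omega$.

It suffices to show that $u_1^\tau=u_2^\tau$ on $\Gamma$ along a sequence $\tau\to\infty$. Indeed, the difference then has zero Cauchy data on $\Gamma$. By unique continuation, it vanishes in a fixed connected collar of $\partial\Omega$ on which $a_1=a_2=1$. Theorem 3 then applies.

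(i) Define
$$V(t)=\sum_if_i\Big(\int_0^te^{-\lambda_it'}dt'\Big)\Phi_i .$$
For $\operatorname{Re}t\ge0$, the integral is bounded by $\min(|t|,2/\lambda_i)$. So $V$, with values in $H^1(\Omega)$, is continuous on $[0,\infty)$, analytic on $(0,\infty)$, and of at most linear growth. The eigenfunction expansion gives
$$\int_0^tU(t')\,dt'=(h*V)(t),\qquad \tau^2\int_0^\infty e^{-\tau^2t}V(t)\,dt=u^\tau .$$

For $\psi\in L^2(\Gamma)$, put $v(t)=\int_\Gamma(V_1-V_2)(t)\,\psi$. The hypothesis gives $h*v=0$ on $(0,T)$. By Titchmarsh's convolution theorem [T], there are $t_1,t_2\ge0$ with $t_1+t_2\ge T$ such that $h=0$ a.e. on $(0,t_1)$ and $v=0$ on $(0,t_2)$. Since $h\ne0$, we have $t_2>0$. By analyticity, $v\equiv0$. Hence $u_1^\tau=u_2^\tau$ on $\Gamma$ for all $\tau>0$.

(ii) Here $U=\sum f_ic_i(t)\Phi_i$, where $c_i''+\lambda_ic_i=h$ with zero initial data. One integration by parts in Duhamel's formula gives $|c_i(t)|\le C(1+t)/(1+\lambda_i)$. So $U$ has at most linear growth in $H^1(\Omega)$, and
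$$\int_0^\infty e^{-\tau t}U\,dt=\hat h(\tau)\,u^\tau,\qquad \hat h(\tau)=\int_0^\infty e^{-\tau t}h(t)\,dt .$$
The entire function $\hat h$ is not identically zero. It is therefore nonzero along a sequence $\tau\to\infty$, and $u_1^\tau=u_2^\tau$ on $\Gamma$ along this sequence. ∎

## 8. The condition on the exponents cannot simply be dropped

Theorems 2 and 3 fail for $(p,q)=(1,-1)$. Let $\Omega$ be a ball and let $f=1$. Choose radial $\gamma_0=\rho_0$ equal to $r^{1-d}$ on an annulus. Let $a$ be radial, with $a-1$ supported in that annulus. There, equation (1) for radial functions reads
$$a(au')'=\tau^2u .$$
In the variable $y=\int dr/a$, this is $u_{yy}=\tau^2u$. So the transfer of Cauchy data across the annulus depends only on the total value of $\int dr/a$. A spherical shell of fixed thickness and contrast can therefore be moved radially without changing the data. In this example the impedance $\sqrt{\gamma\rho}$ does not depend on $a$, and the reflection used in Lemma 6 is absent.
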